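\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eHK}{e_{\mathrm{HK}}}
\DeclareMathOperator{\Spec}{Spec}
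\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}

\title{$F$-signature of canonical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi\colon Y\to\Spec R$ be a projective birational morphism that is not an isomorphism, and suppose $rK_Y$ is an ample Cartier divisor. We prove that the $F$-signature of $Y$ is at least that of $R$ times a factor greater than one which depends only on $r$ and the dimension. The result also holds for pairs. We find the optimal order of the gain in $r$ when $rK_Y$ is globally generated and $Y$ has isolated singularities. We show that no such factor exists for anti-canonical models of index $r\geq2$, and that Hilbert--Kunz multiplicity is unbounded on small modifications of threefold singularities of multiplicity four. These results answer the two questions with which Ma, Polstra, Schwede and Tucker end their study of $F$-signature under birational morphisms.
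\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an $F$-finite local domain of characteristic $p>0$. By a theorem of Kunz \cite{Kunz}, the modules $F^e_*R$ fail to be free exactly when $R$ is singular. The $F$-signature $s(R)$ is the limiting proportion of $F^e_*R$ that splits off freely nevertheless \cite{SVdB,HL,Tucker}.

L.~Ma, T.~Polstra, K.~Schwede and K.~Tucker \cite{MPST} proved that the $F$-signature of a strongly $F$-regular variety goes up strictly along the exceptional locus of a small morphism. This parallels a theorem of Y.~Liu and C.~Xu on normalized volume \cite[Corollary 2.11]{LX}. In one situation they obtained much more. If $R$ is not Gorenstein and its canonical or anti-canonical algebra is generated in degree one, then the $\Proj$ of that algebra has $F$-signature at least $2s(R)$. They asked what control remains when the algebra is only finitely generated \cite[Question 6.2]{MPST}.

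The answer depends on the sign of the canonical divisor. On the positive side there is always a definite multiplicative gain, and it extends to pairs and to morphisms that are not small. For positive integers $n$ and $r$, put
\[
c(n,r)=\Big\lfloor\frac{r+1}{2}\Big\rfloor^{n}+\Big\lceil\frac{r+1}{2}\Big\rceil^{n}.
\]

\begin{mainthm}[Theorem \ref{thm:gap}, Theorem \ref{thm:optimal}]
Let $R$ be an $F$-finite normal local domain of dimension $n$ whose residue field is algebraically closed and contained in $R$. Let $\pi\colon Y\to\Spec R$ be a projective birational morphism from a normal scheme, and assume $\pi$ is not an isomorphism. Let $\Delta\geq0$ be a $\QQ$-divisor on $Y$ such that $r(K_Y+\Delta)$ is an ample Cartier divisor. Then every closed point $y\in Y$ satisfies
\[
s(R,\pi_*\Delta)\leq\Big(1-\frac1{c(n,r)}\Big)\,s(\OO_{Y,y},\Delta).
\]
Suppose in addition that $r(K_Y+\Delta)$ is globally generated, and that $y$ lies on a curve in the closed fiber which is not contained in $\Sing Y\cup\Supp\Delta$. Then $c(n,r)$ may be replaced by $(n(n+1)r)^{n-1}$.
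\end{mainthm}

For instance, the theorem compares the base of any log flip with the flipped variety. The constants depend neither on $p$ nor on how small the two $F$-signatures are. For canonical algebras, the assumption on the residue field can be removed.

\begin{maincor}[Corollary \ref{cor:algebra}]
Let $R$ be a strongly $F$-regular local ring of dimension $n$ which is not $\QQ$-Gorenstein. Suppose that $\bigoplus_{i\geq0}R(iK_R)$ is finitely generated, let $Y$ be its $\Proj$, and suppose $rK_Y$ is Cartier. Then
\[
s(Y)\geq\frac{c(n,r)}{c(n,r)-1}\,s(R).
\]
\end{maincor}

As $c(n,1)=2$, the case $r=1$ gives the factor $2$ of \cite[Theorem 3.2]{MPST}. The proof there uses the fact, \textit{cf.}\ \cite{Sannai}, that $F^e_*R$ has asymptotically as many summands $\omega_R$ as free summands. These extra summands become free on $Y$ only where $K_Y$ is Cartier, so a different argument is needed for $r\geq2$.

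We view the $p^{-e}$-linear maps coming from $R$ as a subspace $V$ of an Artinian Gorenstein quotient of $\OO_{Y,y}$. Positivity of $K_Y+\Delta$ forces $V^\alpha$ and $V^\beta$ to be orthogonal when $\alpha+\beta=r+1$. One of these two spaces therefore has large codimension, and a scaling estimate transfers this back to $V$. Frobenius duality is used in a related way in S.~Pande's bound for the Frobenius $\alpha$-invariant \cite{Pande}. Our scaling estimates count lengths with valuations, following Okounkov, Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK}.

The toric examples in Section \ref{sec:examples} mark the limits of these results. They show that the exponent $n-1$ in the second part of the Main Theorem is optimal, and that for $r\geq2$ the factor must depend on $n$. They also show that for anti-canonical models of any fixed index $r\geq2$, the ratio $s(Y)/s(R)$ can be arbitrarily close to $1$, already in dimension three. Finally, in response to \cite[Question 6.1]{MPST}, they show that the Hilbert--Kunz multiplicity of a small modification is not bounded in terms of that of the base. We do not determine the optimal exponent when $Y$ is singular along every contracted curve through $y$; see Question \ref{q:exponent}.

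\section{Preliminaries}

Throughout, base rings and schemes are Noetherian, of characteristic $p>0$, and $F$-finite. In particular they are excellent. We write $q=p^e$. If $A$ is a normal domain and $D$ is a $\QQ$-divisor on $\Spec A$, then $A(D)$ consists of $0$ and the rational functions $f$ with $\Div f+D\geq0$. A product of additive subgroups of a field means the group generated by the products of their elements.

\begin{definition}[\cite{HL,BST}]
Let $(A,\m_A)$ be a normal local domain and let $\Delta\geq0$ be a $\QQ$-divisor. Set
\[
I_e^\Delta=\big\{a\in A\ \big|\ \phi(F^e_*a)\in\m_A\text{ for all }\phi\in\Hom_A\big(F^e_*A(\lceil(q-1)\Delta\rceil),A\big)\big\},
\]
and let $a_e(A,\Delta)$ be the length of $A/I_e^\Delta$. The \emph{$F$-signature} of the pair is
\[
s(A,\Delta)=\lim_{e\to\infty}\frac{a_e(A,\Delta)}{q^{\dim A}}.
\]
We omit $\Delta$ when it is zero. For a scheme $Y$, we let $s(Y)$ be the minimum of $s(\OO_{Y,y})$ over the closed points.
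\end{definition}

The existence of the limit is proved in \cite{Tucker,BST}. One has $s(A)>0$ precisely when $A$ is strongly $F$-regular \cite{AL}. We will also use a theorem of Y.~Yao \cite[Section 5]{Yao}: if $A\to B$ is flat and local, then $s(A)\geq s(B)$, with equality when the closed fiber is regular.

\begin{setting}\label{setting}
Let $(R,\m)$ be a normal local domain of dimension $n$ with fraction field $L$. Assume that its residue field $k$ is algebraically closed and contained in $R$. Let $\pi\colon Y\to X=\Spec R$ be projective and birational, but not an isomorphism, with $Y$ normal. Let $\Delta\geq0$ be a $\QQ$-divisor on $Y$, and put $\Delta_X=\pi_*\Delta$ and $K_X=\pi_*K_Y$. Assume that $r(K_Y+\Delta)$ is an ample Cartier divisor.

Fix a closed point $y\in Y$ and write $(S,\n)=\OO_{Y,y}$. This ring has dimension $n$ and residue field $k$. For $i\geq0$ put
\[
R_i=R\big(-i(K_X+\Delta_X)\big),\qquad S_i=S\big(-i(K_Y+\Delta)\big).
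\]
Choose $h\in L$ with $S_r=hS$. Then $S_{mr+j}=h^mS_j$ for all $m,j\geq0$.
\end{setting}

By Zariski's main theorem the closed fiber of $\pi$ is connected and of positive dimension. Hence $y$ lies on an integral curve in that fiber.

We recall the description of $p^{-e}$-linear maps given by duality for Frobenius; see \cite[Sections 4 and 7.2]{BS}. For each $e$ there is an additive map $T\colon L\to L$ with $T(a^qb)=aT(b)$ and the following property, on both $X$ and $Y$. For any Weil divisor $D$, the maps $F^e_*\OO(D)\to\OO$ are exactly the maps $a\mapsto T(ba)$ with $b$ a section of $\OO((1-q)K-D)$. Thus the maps that define $a_e(R,\Delta_X)$ correspond to $b\in R_{q-1}$, and those that define $a_e(S,\Delta)$ correspond to $b\in S_{q-1}$.

\begin{lemma}\label{lem:inclusions}
In Setting \ref{setting}, let $C$ be an integral curve through $y$ in the closed fiber, and let $P\subseteq\n$ be its prime ideal. Then:
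\begin{itemize}
\item[(a)] $R_i\subseteq S_i$ for all $i\geq0$;
\item[(b)] $h^{-1}R_r\subseteq P$;
\item[(c)] $T(h^{-q}R_{q-1+qr})\subseteq P$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\neq f\in R_i$ consider the $\QQ$-Cartier divisor
\begin{equation}\label{eq:Df}
D_f=\Div_Yf-i(K_Y+\Delta).
\end{equation}
The divisor $-D_f$ is $\pi$-nef and $\pi_*D_f\geq0$. The negativity lemma says that such a divisor is effective (\cite[Lemma 3.39]{KM}; see \cite[Section 2]{BMPSTWW} for excellent schemes). This proves (a).

If $i=r$, then $D_f\cdot C<0$, so $C\subseteq\Supp D_f$. Near $y$ we have $D_f=\Div(f/h)$, and (b) follows.

For (c), fix a height one prime $\mathfrak p$ of $R$, and let $z$ be a local equation at $\mathfrak p$ for the integral divisor $r(K_X+\Delta_X)$. Then $R_{q-1+qr}\subseteq z^q(R_{q-1})_{\mathfrak p}$, so $T(R_{q-1+qr})\subseteq zR_{\mathfrak p}$. Since $\mathfrak p$ is arbitrary, $T(R_{q-1+qr})\subseteq R_r$. Therefore $T(h^{-q}R_{q-1+qr})\subseteq h^{-1}R_r\subseteq P$.
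\end{proof}

\section{Models with ample canonical divisor}

We keep Setting \ref{setting}. The first lemma says that a submodule of small codimension in $S$ has powers of small codimension. We need it for $R$-submodules that are not ideals of $S$.

\begin{lemma}\label{lem:scaling}
Fix an integer $\alpha\geq1$. Every $R$-submodule $U$ with $\n^{[q]}\subseteq U\subseteq S$ satisfies
\[
\dim_kS/(U^\alpha+\n^{[q]})\leq\alpha^n\dim_kS/U+o(q^n),
\]
where the error term does not depend on $U$.
\end{lemma}

\begin{proof}
Let $w$ be a Rees valuation of $\n$ with value group $\ZZ$, and put $\fb_i=\{f\in S\mid w(f)\geq i\}$. Since $S$ is excellent and normal, it is analytically irreducible. This gives two facts. By the Izumi--Rees theorem \cite{Rees}, the ideals $\fb_i$ are linearly equivalent to the powers of $\n$, so there is an integer $c_1$ with $\fb_{c_1q}\subseteq\n^{[q]}$ for all $q$. By \cite[Theorem 1.1]{Cutkosky}, the limit
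\begin{equation}\label{eq:volume}
\lim_{i\to\infty}i^{-n}\dim_kS/\fb_i
\end{equation}
exists and is finite.

The residue field of $w$ is the function field of a $k$-variety of dimension $n-1$. A regular system of parameters at a smooth closed point of that variety defines a valuation with value group $\ZZ^{n-1}$ and residue field $k$. Composing it with $w$ gives a valuation $\nu$ of $L$ with residue field $k$. Its value group is $\ZZ^n$ with the lexicographic order, and its first coordinate is $w$. Elements with distinct values are linearly independent. Two elements with the same value have a nontrivial $k$-linear combination of larger value. Hence every subspace $W$ with $\fb_i\subseteq W\subseteq S$ satisfies
\begin{equation}\label{eq:count}
\dim_kW/\fb_i=\#\,\nu(W\setminus\fb_i).
\end{equation}

The monoid $\nu(R\setminus0)$ generates the group $\ZZ^n$, because $R$ has fraction field $L$. It therefore surjects onto the finite group $(\ZZ/\alpha\ZZ)^n$. Choose $\alpha^n$ nonzero elements $\theta_j\in R$ whose values represent all classes, and put $c_2=\max_jw(\theta_j)$.

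Set $i=c_1q$ and $i'=\alpha i+c_2$, so that $\fb_{i'}\subseteq\fb_i\subseteq\n^{[q]}$. For $f\in U\setminus\fb_i$, the element $\theta_jf^\alpha$ lies in $U^\alpha\setminus\fb_{i'}$. Its value $\nu(\theta_j)+\alpha\nu(f)$ determines both $j$ and $\nu(f)$. By \eqref{eq:count},
\[
\dim_k(U^\alpha+\n^{[q]})/\fb_{i'}\geq\alpha^n\dim_kU/\fb_i.
\]
Equivalently,
\[
\dim_kS/(U^\alpha+\n^{[q]})\leq\alpha^n\dim_kS/U+\big(\dim_kS/\fb_{i'}-\alpha^n\dim_kS/\fb_i\big).
\]
The term in parentheses is $o(q^n)$ by \eqref{eq:volume}.
\end{proof}

Next we place the maps coming from $R$ inside a Gorenstein quotient of $S$. Some bounded corrections are needed, because $r$ need not divide $q-1$ and may be divisible by $p$.

\begin{proposition}\label{prop:isotropy}
Write $q-1=mr+j$ with $0\leq j<r$, and put $V=h^{-m}R_{mr}\subseteq S$. There is an element $b_0\in S_{q-1}$ such that the ideal
\[
J=\{a\in S\mid T(b_0aS)\subseteq\n\}\supseteq\n^{[q]}
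\]
has the following properties:
\begin{itemize}
\item[(a)] $\dim_kS/J=a_e(S,\Delta)+O(q^{n-1})$;
\item[(b)] $\dim_kS/(V+J)\leq a_e(S,\Delta)-a_e(R,\Delta_X)+O(q^{n-1})$;
\item[(c)] $T(b_0V^{r+1})\subseteq\n$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the $S$-module
\[
N=S_{q-1}\big/\{b\in S_{q-1}\mid T(bS)\subseteq\n\}.
\]
The rule $(a,b)\mapsto(T(ab)\bmod\n)^q$ is a perfect $k$-bilinear pairing between $S/I_e^\Delta$ and $N$. Thus $\dim_kN=a_e(S,\Delta)$.

If $b\in R_{q-1}$ maps to zero in $N$, then $T(bR)\subseteq\n\cap R=\m$. By the corresponding pairing for $R$, it follows that
\begin{equation}\label{eq:image}
\dim_k(\text{image of }R_{q-1}\text{ in }N)\geq a_e(R,\Delta_X).
\end{equation}

The module $N$ is killed by $\n^{[q]}$. Its number of generators is bounded independently of $e$, since $S_{q-1}=h^mS_j$. For any fixed $0\neq x\in S$ we therefore have
\begin{equation}\label{eq:negligible}
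\dim_k(0:_Nx)=\dim_kN/xN=O\big(\dim_kS/(xS+\n^{[q]})\big)=O(q^{n-1}).
\end{equation}

Now fix $0\neq g\in R_1$ and put $u=g^r/h\in S$. Also fix $0\neq c\in R$ such that, for all $0\leq i<r$,
\[
\Div_Xc+i(K_X+\Delta_X)\geq i\Div_Xg\qquad\text{and}\qquad cS_i\subseteq g^iS.
\]
This is possible because every nonzero ideal of $S$ meets $R\setminus0$. The first condition gives $cR_{q-1}\subseteq g^jR_{mr}$. None of $g$, $u$, $c$ depends on $e$. Define
\[
b_0=g^ju^{j+1}h^m\in S_{q-1}.
\]
Then $J$ is the annihilator of the class of $b_0$ in $N$, so multiplication by $b_0$ embeds $S/J$ in $N$.

We have $cu^rS_{q-1}\subseteq g^ju^rh^mS\subseteq b_0S$, so (a) follows from \eqref{eq:negligible}. Similarly,
\[
cu^{j+1}R_{q-1}\subseteq g^ju^{j+1}R_{mr}=b_0V.
\]
Only finitely many multipliers $cu^{j+1}$ occur as $e$ varies. By \eqref{eq:image} and \eqref{eq:negligible}, we get $\dim_k(V+J)/J\geq a_e(R,\Delta_X)-O(q^{n-1})$. Together with (a), this proves (b).

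Finally, we have
\[
b_0V^{r+1}\subseteq h^{-(j+1)+m-m(r+1)}\,g^{j+r(j+1)}\,R_{mr(r+1)}.
\]
The exponent of $h$ is $-(mr+j+1)=-q$. Moreover,
\[
j+r(j+1)+mr(r+1)=(mr+j)+r(mr+j+1)=q-1+qr.
\]
Hence $b_0V^{r+1}\subseteq h^{-q}R_{q-1+qr}$, and (c) follows from Lemma \ref{lem:inclusions}(c).
\end{proof}

The two results combine to give the first part of the Main Theorem.

\begin{theorem}\label{thm:gap}
In Setting \ref{setting},
\[
s(R,\Delta_X)\leq\Big(1-\frac1{c(n,r)}\Big)\,s(S,\Delta).
\]
\end{theorem}

\begin{proof}
Take $V$, $b_0$ and $J$ from Proposition \ref{prop:isotropy}. By the definition of $J$, the $k$-bilinear form
\[
(a,a')\longmapsto(T(b_0aa')\bmod\n)^q
\]
is nondegenerate on $S/J$. Put $\alpha=\lfloor(r+1)/2\rfloor$ and $\beta=\lceil(r+1)/2\rceil$. By Proposition \ref{prop:isotropy}(c), the images of $V^\alpha$ and $V^\beta$ in $S/J$ are orthogonal. Their dimensions add up to at most $\dim_kS/J$, so
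\[
\dim_kS/J\leq\dim_kS/(V^\alpha+J)+\dim_kS/(V^\beta+J).
\]

Apply Lemma \ref{lem:scaling} to $U=V+J$. Since $J$ is an ideal of $S$, we have $U^\alpha+\n^{[q]}\subseteq V^\alpha+J$, and likewise for $\beta$. Thus
\[
\dim_kS/J\leq(\alpha^n+\beta^n)\dim_kS/(V+J)+o(q^n).
\]
Divide by $q^n$ and let $e\to\infty$. Parts (a) and (b) of Proposition \ref{prop:isotropy} give
\[
s(S,\Delta)\leq c(n,r)\big(s(S,\Delta)-s(R,\Delta_X)\big),
\]
which is the assertion.
\end{proof}

\begin{corollary}\label{cor:algebra}
Let $(R,\m)$ be a strongly $F$-regular local ring of dimension $n$, with arbitrary residue field, which is not $\QQ$-Gorenstein. Suppose that $\bigoplus_{i\geq0}R(iK_R)$ is finitely generated, let $Y$ be its $\Proj$, and suppose $rK_Y$ is Cartier. Then $s(R)\leq(1-1/c(n,r))\,s(Y)$.
\end{corollary}

\begin{proof}
Complete $R$, choose a coefficient field, and take the completed base change to its algebraic closure. This gives a flat local map $R\to R'$ such that $R'$ is complete and $R'/\m R'$ is an algebraically closed field. By Yao's theorem $s(R')=s(R)>0$, so $R'$ is a normal domain.

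We have $\omega_{R'}\cong\omega_R\otimes R'$, and taking duals commutes with flat base change. Hence $R'(iK_{R'})\cong R(iK_R)\otimes R'$. In particular $R'$ is not $\QQ$-Gorenstein, and $Y'=Y\times_RR'$ is the $\Proj$ of its canonical algebra. As for any finitely generated divisorial algebra (\textit{cf.}\ \cite[Lemma 6.2]{KM}), $Y'$ is normal, $Y'\to\Spec R'$ is small, and $K_{Y'}$ is $\QQ$-Cartier and ample. This morphism is not an isomorphism. The pullback of $\OO_Y(rK_Y)$ agrees with $\OO_{Y'}(rK_{Y'})$ in codimension one, so $rK_{Y'}$ is Cartier.

Given a closed point $y\in Y$, choose a closed point $y'\in Y'$ above it. Flatness gives $s(\OO_{Y',y'})\leq s(\OO_{Y,y})$. Now apply Theorem \ref{thm:gap} at $y'$.
\end{proof}

\section{The optimal exponent along generically regular curves}

The constant $c(n,r)$ grows like $r^n$ because Lemma \ref{lem:scaling} rescales all $n$ directions. If $Y$ is regular at the generic point of a contracted curve, it is enough to rescale the $n-1$ directions transverse to the curve. We continue in Setting \ref{setting}, and write $P^{(t)}=P^tS_P\cap S$.

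\begin{lemma}\label{lem:transverse}
Let $P\subseteq S$ be a prime such that $\dim S/P=1$ and $S_P$ is regular. Fix an integer $M\geq1$. Every ideal $I\subseteq S$ of finite colength satisfies
\[
\dim_kS/(I+P^{(Mt)})\leq M^{n-1}\dim_kS/(I+P^{(t)})+o(t^n),
\]
where the error term does not depend on $I$.
\end{lemma}

\begin{proof}
Put $d=n-1$ and $A=S/P$. Let $\kappa$ be the fraction field of $A$, let $\overline A$ be its normalization, and let $\mathfrak c$ be the conductor. For a nonzero fractional ideal $G$ of $A$, let $\delta(G)$ be the sum of the orders of $G\overline A$ at the maximal ideals of $\overline A$. The function $\delta$ is additive on products and reverses inclusions. Since $\mathfrak cG\overline A\subseteq G\subseteq G\overline A$, any nonzero fractional ideals $G'\subseteq G$ satisfy
\begin{equation}\label{eq:conductor}
\big|\dim_kG/G'-\delta(G')+\delta(G)\big|\leq c_0:=\dim_k\overline A/\mathfrak c.
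\end{equation}

Choose $z_1,\dots,z_d\in P$ generating $PS_P$. The associated graded ring of $S_P$ is then the polynomial ring $\kappa[z_1,\dots,z_d]$. Order the exponents $l\in\NN^d$ first by total degree $|l|$ and then lexicographically. Each nonzero $f\in S$ has an initial form, and we call the smallest term of that form the leading term of $f$.

Let $G_l\subseteq\kappa$ consist of $0$ and the leading coefficients of the elements of $S$ with leading monomial $z^l$. Define $I_l\subseteq G_l$ in the same way from the elements of $I$. These are nonzero fractional ideals of $A$, and
\[
1\in G_l,\qquad G_lG_{l'}\subseteq G_{l+l'},\qquad I_lG_{l'}\subseteq I_{l+l'}.
\]
Filtering $S/P^{(t)}$ by leading monomials gives
\begin{equation}\label{eq:layers}
\dim_kS/(I+P^{(t)})=\sum_{|l|<t}\dim_kG_l/I_l.
\end{equation}

The function $\gamma(l)=-\delta(G_l)$ is nonnegative and superadditive. We claim that $\gamma(l)=O(|l|)$. Put $\mathfrak a=(z_1,\dots,z_d)S$. By Swanson's theorem \cite{Swanson}, there is an integer $c_1$ such that each $\mathfrak a^i$ has a primary decomposition in which every component contains the $c_1i$-th power of its radical. Only finitely many primes are associated to the powers of $\mathfrak a$, and $P$ is minimal among them. Choose $x\notin P$ lying in all the others. Then $x^{c_1i}P^{(i)}\subseteq\mathfrak a^i$. Hence $x^{c_1|l|}G_l\subseteq A$, which proves the claim.

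Put $\Gamma(t)=\sum_{|l|<t}\gamma(l)$. This function is nondecreasing and is $O(t^n)$. For any integer $M'\geq1$, consider the exponents $M'l'+\rho$ with $|l'|<t$ and $\rho\in\{0,\dots,M'-1\}^d$. They are distinct, they have degree less than $M'(t+d)$, and $\gamma(M'l'+\rho)\geq M'\gamma(l')$. Thus
\[
\Gamma\big(M'(t+d)\big)\geq(M')^n\,\Gamma(t).
\]
Letting $M'\to\infty$ shows that $\liminf_{i}\Gamma(i)/i^n\geq\Gamma(t)/(t+d)^n$ for every $t$. It follows that $\Gamma(t)/t^n$ converges.

Now let $l=Ml'+\rho$ with $|l'|<t$ and $\rho\in\{0,\dots,M-1\}^d$. Since $I_l\supseteq I_{l'}G_{l'}^{M-1}$, we have $\delta(I_l)\leq\delta(I_{l'})-(M-1)\gamma(l')$. Applying \eqref{eq:conductor} twice yields
\[
\dim_kG_l/I_l\leq\dim_kG_{l'}/I_{l'}+\gamma(l)-M\gamma(l')+2c_0.
\]
Every exponent of degree less than $Mt$ has this form. Summing over $l'$ and $\rho$ and using \eqref{eq:layers}, we obtain
\[
\dim_kS/(I+P^{(Mt)})\leq M^d\dim_kS/(I+P^{(t)})+\Gamma\big(M(t+d)\big)-M^n\Gamma(t)+O(t^d).
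\]
The last three terms do not depend on $I$. Their sum is $o(t^n)$ because $\Gamma(t)/t^n$ converges.
\end{proof}

To apply this we need the sections of $-i(K_Y+\Delta)$ to vanish to a definite order along the curve. The global generation step in the next proof is a standard argument, found for instance in the work of Keeler \cite{Keeler}.

\begin{lemma}\label{lem:multiplicity}
Suppose that $H=r(K_Y+\Delta)$ is globally generated. Let $C$ be an integral curve through $y$ in the closed fiber, not contained in $\Sing Y\cup\Supp\Delta$. Then for $i\geq1$ and $0\neq f\in R_i$, the divisor $D_f$ of \eqref{eq:Df} satisfies
\[
\mult_CD_f\geq\frac{i}{(n+1)r+1}.
\]
\end{lemma}

\begin{proof}
For $e\gg0$ and all $a>0$ we have
\[
H^a\big(Y,F^e_*\OO_Y(nqH)\otimes\OO_Y(-aH)\big)=H^a\big(Y,\OO_Y((n-a)qH)\big)=0.
\]
For $a<n$ this is Serre vanishing. For $a\geq n$ it holds because the fibers of $\pi$ have dimension less than $n$. By Castelnuovo--Mumford regularity, $F^e_*\OO_Y(nqH)$ is globally generated.

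Write $S^q$ for the subring of $q$-th powers. At $y$, global generation says that
\[
h^{-nq}S=S^q\cdot H^0(Y,\OO_Y(nqH)).
\]
As $R_{nqr}\cdot H^0(Y,\OO_Y(nqH))\subseteq R$, we get $h^{-nq}R_{nqr}S\subseteq S^qR$. Let $P\subseteq S$ be the prime of $C$. Lemma \ref{lem:inclusions}(c) now gives
\[
T(bS)\subseteq P\qquad\text{for all }b\in h^{-(n+1)q}R_{q-1+qr}R_{nqr}\subseteq S_{q-1}.
\]
The ring $S_P$ is regular and $\Delta$ vanishes on $\Spec S_P$. A map $F^e_*S_P\to S_P$ with image in $PS_P$ lies in $P\cdot\Hom(F^e_*S_P,S_P)$, because $F^e_*S_P$ is free. So every such $b$ lies in $P^{[q]}(S_{q-1})_P$. In other words, for nonzero $f_1\in R_{q-1+qr}$ and $f_2\in R_{nqr}$,
\[
\mult_CD_{f_1}+\mult_CD_{f_2}\geq q.
\]

Fix $0\neq g\in R_1$, and take each of $f_1$ and $f_2$ of the form $f^ag^{a'}$ with $0\leq a'<i$. The last inequality becomes
\[
\frac{q-1+(n+1)qr}{i}\,\mult_CD_f+O(1)\geq q.
\]
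Divide by $q$ and let $e\to\infty$.
\end{proof}

\begin{theorem}\label{thm:optimal}
In Setting \ref{setting}, suppose that $r(K_Y+\Delta)$ is globally generated. Suppose also that $y$ lies on an integral curve $C$ in the closed fiber with $C\not\subseteq\Sing Y\cup\Supp\Delta$. Then
\[
s(R,\Delta_X)\leq\Big(1-\frac1{(n(n+1)r)^{n-1}}\Big)\,s(S,\Delta).
\]
\end{theorem}

\begin{proof}
Let $P$ be the prime of $C$, and take $m$, $V$ and $J$ from Proposition \ref{prop:isotropy}. Put
\[
t=\Big\lceil\frac{mr}{(n+1)r+1}\Big\rceil,\qquad M=n(n+1)r.
\]
Lemma \ref{lem:multiplicity} shows that $V\subseteq P^{(t)}$.

We have $M>(n-1)((n+1)r+1)$ and $mr\geq q-r$. Hence $Mt\geq(n-1)q$ for $e\gg0$. Since $PS_P$ has $n-1$ generators,
\[
P^{(Mt)}\subseteq P^{[q]}S_P\cap S\subseteq J.
\]
The second inclusion holds because any map $F^e_*S\to S$ sends $P^{[q]}S_P\cap S$ into $P$. By Lemma \ref{lem:transverse},
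\[
\dim_kS/J\leq M^{n-1}\dim_kS/(J+P^{(t)})+o(q^n)\leq M^{n-1}\dim_kS/(J+V)+o(q^n).
\]
Divide by $q^n$ and apply parts (a) and (b) of Proposition \ref{prop:isotropy}.
\end{proof}

\section{Examples of $F$-signature and Hilbert--Kunz multiplicity under small morphisms}\label{sec:examples}

All examples in this section are toric, over any algebraically closed field of characteristic $p$, and $\Delta=0$. We use the formula of Watanabe--Yoshida and Von Korff \cite{WY,VK}. At the fixed point of a full-dimensional cone with primitive ray generators $v_i$, the $F$-signature is the volume of
\[
\{u\mid0\leq\langle u,v_i\rangle\leq1\text{ for all }i\},
\]
normalized so that the character lattice has covolume one.

The first three examples come from one construction. Let $n\geq3$, and let $a_1,\dots,a_{n-1},b$ be positive integers with greatest common divisor one. Take a basis $e_1,\dots,e_{n-1},v$ of $\ZZ^n$ and put $v'=\sum a_ie_i-bv$. Let $X$ be the affine toric variety of the cone with rays $e_1,\dots,e_{n-1},v,v'$, and let $R$ be its local ring at the fixed point. Subdivide the cone into
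\[
\langle e_1,\dots,e_{n-1},v\rangle\qquad\text{and}\qquad\langle e_1,\dots,e_{n-1},v'\rangle.
\]
This gives a small morphism $Y\to X$ contracting a single curve $C$. The first chart is smooth and contains the generic point of $C$. The second has $F$-signature $1/b$, so $s(Y)=1/b$.

The linear form $\psi$ with $\psi(e_i)=\psi(v')=1$ satisfies
\[
\psi(v)=\frac{\sum a_i-1}{b}.
\]
If $D_v$ is the divisor of the ray $v$, then $K_Y\sim_\QQ(\psi(v)-1)D_v$ and $D_v\cdot C=1$. Thus $Y$ is the $\Proj$ of the canonical algebra if $\psi(v)>1$, and of the anti-canonical algebra if $\psi(v)<1$. The Cartier index of $K_Y$ is the denominator of $\psi(v)$. In the coordinates $u_i=\langle u,e_i\rangle$ and $u_n=\langle u,v'\rangle$, the toric formula reads
\begin{equation}\label{eq:toric}
\frac{s(R)}{s(Y)}=\vol\Big\{u\in[0,1]^n\ \Big|\ 0\leq\sum_{i<n}a_iu_i-u_n\leq b\Big\}.
\end{equation}

\begin{example}[The exponent $n-1$ is optimal]\label{ex:exponent}
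Let $a\geq3$ be odd. Take all $a_i=a$ and $b=r=(n-1)a-2$. Then $\psi(v)=(r+1)/r$, so $K_Y$ is ample of index $r$. The divisor $rK_Y$ is globally generated because $Y$ is toric.

Two disjoint regions of the cube are excluded in \eqref{eq:toric}. The first is $a\sum_{i<n}u_i<u_n$. The second is $a\sum_{i<n}(1-u_i)<2-u_n$. Their total volume is
\[
\int_0^1\frac{x^{n-1}+(2-x)^{n-1}}{(n-1)!\,a^{n-1}}\,dx=\frac{2^n}{n!\,a^{n-1}}.
\]
Therefore
\[
\frac{s(R)}{s(Y)}=1-\frac{2^n}{n!}\Big(\frac{n-1}{r+2}\Big)^{n-1}.
\]
So the exponent of $r$ in Theorem \ref{thm:optimal} cannot be lowered. For $n=a=3$ we get $s(R)=23/108$ and $s(Y)=1/4$. In particular, the factor $2$ does not extend to all finitely generated canonical algebras.
\end{example}

\begin{example}[The factor depends on the dimension]
Fix $r\geq2$. For $\ell\geq1$ take $n=(r+1)\ell+2$, all $a_i=1$, and $b=r\ell$. Again $\psi(v)=(r+1)/r$. On the cube, the function $\sum_{i<n}u_i-u_n$ has mean $(r+1)\ell/2$ and variance $n/12$. Since $0<(r+1)/2<r$, Chebyshev's inequality shows that $s(R)/s(Y)\to1$ as $\ell\to\infty$. Thus $r=1$ is the only index for which the factor can be chosen independently of $n$.
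\end{example}

\begin{example}[Anti-canonical models]
Fix $r\geq2$. Take $n=3$, $(a_1,a_2)=(\ell,1)$ and $b=r\ell$. Then $\psi(v)=1/r$, so $-K_Y$ is ample of index $r$. The upper inequality in \eqref{eq:toric} holds on the whole cube. The lower one excludes the simplex $\ell u_1+u_2<u_3$. Hence
\[
\frac{s(R)}{s(Y)}=1-\frac1{6\ell},
\]
which tends to $1$ while $n$ and $r$ stay fixed. Products with affine space give the same ratios in every dimension $n\geq3$. For $r=1$ the factor $2$ does hold on the anti-canonical side, since the proof of \cite[Theorem 3.2]{MPST} needs only that the morphism is small and $K_Y$ is Cartier.
\end{example}

We turn to Hilbert--Kunz multiplicity. Recall that $e(A)/(\dim A)!\leq\eHK(A)\leq e(A)$, where $e(A)$ is the Hilbert--Samuel multiplicity.

\begin{example}[Hilbert--Kunz multiplicity is unbounded]\label{ex:HK}
For $a\geq2$, let $X$ be the toric threefold of the cone over the rectangle $[0,a]\times[0,a+1]$ placed at height one. Explicitly,
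\[
X=\Spec k[x_1,x_2,y_1,y_2,z]/(x_1x_2-z^a,\ y_1y_2-z^{a+1}).
\]
This is a strongly $F$-regular complete intersection of multiplicity $4$ at the origin, so its Hilbert--Kunz multiplicity there is at most $4$.

Cutting the rectangle along the diagonal from $(a,0)$ to $(0,a+1)$ gives a small crepant morphism $Y\to X$. Let $y$ be the fixed point for the triangle with vertices $(0,0)$, $(a,0)$ and $(0,a+1)$. One face of the semigroup of this chart consists of the lattice points
\[
(-i,-j,ai)\qquad\text{with }i\geq0\text{ and }(a+1)j\leq ai.
\]
Every nonzero point of this face has $i-j\geq1$. So the $a+2$ points with $j=i-1$ and $0\leq i\leq a+1$ are minimal generators of the semigroup, and $\OO_{Y,y}$ has embedding dimension at least $a+2$. This ring is Cohen--Macaulay of dimension three, so Abhyankar's inequality gives $e(\OO_{Y,y})\geq a$. We conclude that
\[
\eHK(\OO_{Y,y})\geq a/6.
\]
\end{example}

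\begin{remark}\label{rem:HK}
Known results give two weaker kinds of control when $R$ is strongly $F$-regular and $\pi$ is small. First, Luo and Polstra \cite{LP} prove that $e(A)\leq n!/s(A)^{n-1}$ for strongly $F$-regular local rings of dimension $n$. Since $s(\OO_{Y,y})\geq s(R)$, this bounds $\eHK(\OO_{Y,y})$ by $n!/s(R)^{n-1}$.

Second, suppose that the canonical algebra is generated in degree one and that $Y$ is its $\Proj$. The module $\omega_R$ has at most $e(R)$ generators, so $Y$ embeds in $\mathbb P_R^{e(R)-1}$. Thus $\OO_{Y,y}$ has embedding dimension at most $2e(R)+n-2$. An $F$-rational ring of dimension $n$ and embedding dimension $v$ has multiplicity at most $\binom{v-1}{n-1}$ by \cite{HW}. In this case, therefore, $\eHK(\OO_{Y,y})$ is bounded in terms of $n$ and $\eHK(R)$.
\end{remark}

\section{Further questions}

Theorem \ref{thm:gap} and Example \ref{ex:exponent} show that the best general exponent of $r$ lies between $n-1$ and $n$.

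\begin{question}\label{q:exponent}
Does Theorem \ref{thm:gap} hold with $C_nr^{n-1}$ in place of $c(n,r)$, for a constant $C_n$ depending only on $n$?
\end{question}

The base in Example \ref{ex:HK} is Gorenstein, so that example says nothing about canonical models. Remark \ref{rem:HK} treats only algebras generated in degree one.

\begin{question}
In the situation of Corollary \ref{cor:algebra}, is $\eHK(\OO_{Y,y})$ bounded in terms of $n$, $r$ and $\eHK(R)$?
\end{question}

\end{document}
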